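\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\inprod}[2]{\langle #1,#2 \rangle}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the unitarity of the Wilson function transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unitarity of Groenevelt's two Wilson function transforms is derived from a Barnes integral for the kernel and from classical beta integrals. The transform of type I is shown to act triangularly on polynomials, with diagonal entries $\pm1$. The transform of type II is factorized into two copies of a one-parameter transform and a multiplication by a function of modulus one. It is also shown that a sign condition on the parameters, which is implicit in the original treatment of type II, cannot be omitted.
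\end{abstract}
\maketitle

\section{Introduction}
The Wilson functions are very-well poised $_7F_6$-functions that extend the Wilson polynomials \cite{Wil} to arbitrary degree. Groenevelt \cite[Thms.~4.12, 5.10]{Gr1} proved that they are the kernel of two unitary integral transforms, each of which is inverted by passing to dual parameters. The measure for the transform of type I has finitely many mass points, and the measure for the transform of type II has infinitely many. The proofs in \cite{Gr1} are by spectral analysis of a difference operator. They use Wronskians, $c$-function expansions and Dirichlet integrals, and they treat the discrete spectrum separately. For type I there is a second proof in \cite[Thm.~6.7, Rem.~6.8]{Gr1}, which shows that Wilson polynomials are mapped to Wilson polynomials; see \cite{St} for a $q$-analogue. That proof needs the difference operator, the recurrence relation and the norms of the Wilson polynomials, and the inversion formula for the Jacobi function transform. Both transforms can also be obtained from Racah coefficients for $\mathfrak{su}(1,1)$, see \cite{Gr2}.

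In this paper we prove both theorems without difference operators, spectral theory or representation theory. From \cite{Gr1} we use only the definitions. Our starting point is Bailey's Barnes integral for the $_7F_6$-series, in which the two variables of the Wilson function are separated. For type I we follow \cite{Gr1} in testing on polynomials, but we only need a leading coefficient, because a self-adjoint unipotent operator is the identity. For type II, a product of two sines can be inserted into the Barnes integral at the cost of a constant. The integral then displays the transform as a product of three operators. The middle one is a multiplication by a function of modulus one. The outer two depend on a single parameter, and their unitarity comes from a case of the de Branges--Wilson integral in which the value is the reproducing kernel of the Hardy space.

Several ingredients have appeared before. Barnes integrals are read as overlap coefficients in the work of van de Bult \cite{vdB}, and of Groenevelt and Ledoux \cite{GL}, on Ruijsenaars' function. Neretin \cite[\S5]{Ne2} treats a $_2F_1$-transform by splitting it into three simple factors. The relation between beta integrals, index transforms and reproducing kernels is found in de Branges \cite{dB} and Neretin \cite{Ne1}. Our one-parameter transform is a Mellin transformed version of a classical expansion in Bessel functions, see Remark \ref{rem:Bessel}, but we prove its unitarity directly.

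One point in the statement for type II needs care. The parameter set in \cite[\S5.1]{Gr1} is written without a condition on real parts, although the contour in the proof of \cite[Prop.~5.1]{Gr1} represents the measure only if $\Re a,\Re b>0$. We prove the theorem for $\Re a,\Re b\geq0$, and we show in Remark \ref{rem:neg} that it is false if this condition is dropped.

The paper is organized as follows. Section \ref{sec:beta} lists the beta integrals, and section \ref{sec:W} gives the Barnes integral for the Wilson function. The transforms of type I and type II are treated in sections \ref{sec:I} and \ref{sec:II}, which are independent of each other.

\medskip
\emph{Notations.}
We write $f(u\pm v)=f(u+v)f(u-v)$ and $(u)_n=\Ga(u+n)/\Ga(u)$. A Barnes contour runs upwards, is vertical outside a compact set, and has the increasing sequences of poles on its right and the decreasing sequences on its left. An integral operator between $L^2$-spaces is called unitary if its restriction to functions of bounded support extends to a unitary operator. By truncation, the extension is then given by the integral for every function for which the integral converges absolutely almost everywhere.

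\section{Beta integrals} \label{sec:beta}
For $e\in\R$ or $\Re e>0$ we define a measure $\mu_e$ by
\begin{equation} \label{eq:mu}
\int f\,d\mu_e=\frac1{2\pi}\int_0^\infty f(x)\frac{\Ga(e\pm ix)}{\Ga(\pm2ix)}\,dx
+\sum_{n}\frac{-2(e+n)}{n!\,\Ga(1-2e-n)}\,f\big(i(e+n)\big).
\end{equation}
The sum occurs only for $e<0$, and it is over $n\in\Z_{\geq0}$ with $e+n<0$. The masses are positive, and for $2e\notin\Z$ they equal $i$ times the residues of $\Ga(e\pm ix)/\Ga(\pm2ix)$.

Let $\Re p,\Re q,\Re r>0$ and $e+p,e+q,e+r\notin\Z_{\leq0}$. The de Branges--Wilson integral \cite{dB}, \cite{Wil}, \cite[\S3.6]{AAR} is
\begin{multline} \label{eq:dBW}
\int\Ga(p\pm ix)\Ga(q\pm ix)\Ga(r\pm ix)\,d\mu_e(x)\\
=\frac{\Ga(e+p)\Ga(e+q)\Ga(e+r)\Ga(p+q)\Ga(p+r)\Ga(q+r)}{\Ga(e+p+q+r)}.
\end{multline}
This is Wilson's contour integral with the contour moved to the real line; the values $2e\in\Z_{\leq0}$ follow by continuity. Dividing by $\Ga(r)^2$ and letting $r\to+\infty$ gives, by dominated convergence,
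\begin{equation} \label{eq:dH}
\int\Ga(p\pm ix)\Ga(q\pm ix)\,d\mu_e(x)=\Ga(e+p)\Ga(e+q)\Ga(p+q).
\end{equation}
We also need Barnes' first lemma \cite[Thm.~2.4.2]{AAR}: over a Barnes contour,
\begin{equation} \label{eq:B1}
\frac1{2\pi i}\int\Ga(u-s)\Ga(v-s)\Ga(s+w\pm z)\,ds=\frac{\Ga(u+w\pm z)\Ga(v+w\pm z)}{\Ga(u+v+2w)}.
\end{equation}
Completeness is obtained from the following standard fact.

\begin{lem} \label{lem:mom}
Let $\nu$ be a complex measure on the union of $[0,\infty)$ and a finite subset of $i\R_{<0}$, with $\int e^{\eps|x|}d|\nu|<\infty$ for some $\eps>0$. If $\int x^{2n}d\nu=0$ for all $n\in\Z_{\geq0}$, then $\nu=0$.
\end{lem}
\begin{proof}
The function $\int\cos(zx)\,d\nu(x)$ is analytic for $|\Im z|<\eps$, and it vanishes since its Taylor coefficients at $0$ do. For $z\to+\infty$ the integral over $[0,\infty)$ is bounded, while a mass at $-iy$ contributes a multiple of $\cosh(zy)$. So there are no such masses, and $\nu=0$ by uniqueness for the cosine transform.
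\end{proof}

\section{Wilson functions} \label{sec:W}
We write $(a_1,a_2,a_3,a_4)$ for the parameters $(a,b,c,1-d)$ of \cite{Gr1}, and we put
\[
\si=\tfrac12(a_1+a_2+a_3+a_4),\qquad \de=\si-a_1-a_2.
\]
The dual parameters are the four numbers $\si-a_j$. It is convenient to number them as
\[
(\tilde a_1,\tilde a_2,\tilde a_3,\tilde a_4)=(\si-a_2,\si-a_1,\si-a_4,\si-a_3)=(a_1+\de,a_2+\de,a_3-\de,a_4-\de).
\]
A tilde on any object means that it is formed with the dual parameters. So $\tilde\si=\si$ and $\tilde\de=-\de$.

Let $W(u;u_1,\dots,u_5)$ be the $_7F_6$-series of argument $1$ with upper parameters $u,1+\frac u2,u_1,\dots,u_5$ and lower parameters $\frac u2,1+u-u_1,\dots,1+u-u_5$. The Wilson function is the analytic continuation of
\begin{equation} \label{eq:def}
\begin{split}
\phi_\la(x)={}&\frac{\Ga(\si+a_1+i\la)}{\Ga(a_1+a_2)\Ga(a_1+a_3)\Ga(a_1+a_4)\Ga(\si-a_1-i\la)\Ga(\si+i\la\pm ix)}\\
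&\times W(\si+a_1-1+i\la;\,a_1+ix,\,a_1-ix,\,\si-a_2+i\la,\,\si-a_3+i\la,\,\si-a_4+i\la).
\end{split}
\end{equation}
Bailey's integral \cite[\S6.3]{Bai}, \cite[(4.7.1.3)]{Sl} states that, over a Barnes contour,
\begin{multline*}
W(v-1;u_1,\dots,u_5)=\frac{\prod_{j=1}^5\Ga(v-u_j)}{\Ga(v)\Ga(v-u_4-u_5)\prod_{j\leq3}\Ga(u_j)\prod_{j<k\leq3}\Ga(v-u_j-u_k)}\\
\times\frac1{2\pi i}\int\frac{\Ga(-z)\Ga(v-u_1-u_2-u_3-z)\Ga(v-u_4-u_5+z)\prod_{j\leq3}\Ga(u_j+z)}{\Ga(v-u_4+z)\Ga(v-u_5+z)}\,dz.
\end{multline*}
We apply this to \eqref{eq:def} and substitute $z=s-a_1$. With
\[
K(x,\la)=\Ga(a_1\pm ix)\Ga(a_2\pm ix)\Ga(\tilde a_1\pm i\la)\Ga(\tilde a_2\pm i\la)\,\phi_\la(x),
\]
the result is
\begin{equation} \label{eq:MB}
K(x,\la)=\frac1{2\pi i}\int Q(s)\,\Ga(s\pm ix)\,\Ga(s+\de\pm i\la)\,ds,\qquad
Q(s)=\frac{\Ga(a_1-s)\Ga(a_2-s)}{\Ga(a_3+s)\Ga(a_4+s)}.
\end{equation}
A Barnes contour exists whenever the gamma factors in the definition of $K$ are finite.

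By \eqref{eq:def} the Wilson function is symmetric in $a_2,a_3,a_4$, and by \eqref{eq:MB} it is symmetric in $a_1,a_2$. So it is symmetric in all four parameters. Since $\tilde Q(s+\de)=Q(s)$, we also read off the duality $\phi_\la(x)=\tilde\phi_x(\la)$. Finally, $\phi_\la(x)$ is even in $x$ and in $\la$, so if complex conjugation permutes the $a_j$, it is real for $x,\la\in\R\cup i\R$.

\section{The Wilson function transform: type I} \label{sec:I}
\subsection{The Hilbert space $\mathcal M$}
Let $V$ be the set of parameters for which the non-real $a_j$ occur in conjugate pairs with positive real part, and $a_j+a_k\notin(-\infty,0]$ for $j\neq k$. The set $V$ is stable under duality. Indeed, the $\tilde a_j$ have the same pairwise sums as the $a_j$, and for non-real $a_j$ the number $2\Re(\si-a_j)$ is the sum of the two parameters outside the pair $a_j,\bar a_j$.

In this section the parameters are in $V$. At most one $a_j$ has real part $\leq0$, and the same holds for the $\si-a_j$. So we may number the parameters in such a way that
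\begin{equation} \label{eq:num}
\Re a_1,\ \Re a_2,\ \Re a_3,\ \Re\tilde a_1,\ \Re\tilde a_2>0.
\end{equation}
The Hilbert space is $\mathcal M=L^2(m)$, where
\[
dm(x)=\Ga(a_1\pm ix)\Ga(a_2\pm ix)\,d\nu(x),\qquad d\nu(x)=\Ga(a_3\pm ix)\,d\mu_{a_4}(x).
\]
This is the measure of \cite[\S4.1]{Gr1}, where the masses are defined as residues for generic parameters and by continuity otherwise. It is positive, because each factor $\Ga(a_j\pm ix)$ is either positive on its support or paired with its conjugate. For $\tilde m$ and $\tilde\nu$ we interchange $\tilde a_3$ and $\tilde a_4$ if necessary. By Stirling's formula the density of $\nu$ is polynomially bounded and the density of $m$ is $O(e^{-x})$. So by Lemma \ref{lem:mom} the even polynomials are dense in $\mathcal M$.

The transform of type I is
\[
(\mathcal Ff)(\la)=\int f(x)\phi_\la(x)\,dm(x).
\]

\subsection{Action on polynomials}
By \eqref{eq:num} and the definition of $V$, there is a contour $\mathcal C$ in the half-plane $\Re s>\max(0,-\Re\de)$, vertical outside a compact set, which has $a_1+\Z_{\geq0}$ and $a_2+\Z_{\geq0}$ on its right, and $-a_3+\Z_{\leq0}$ and $-a_4+\Z_{\leq0}$ on its left. Since $\tilde a_j+\de=a_j$ for $j=3,4$, it is a Barnes contour for \eqref{eq:MB} for all $x\in\operatorname{supp}m$ and $\la\in\operatorname{supp}\tilde m$.

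For $s\in\mathcal C$ and $x\geq0$, Stirling's formula bounds $\Ga(s\pm ix)$ by a polynomial in $|s|$ and $x$ times $e^{-\pi\max(|\Im s|,x)}$. Hence $\Ga(s\pm ix)=O(e^{-|s|-|x|})$, and this also holds at the mass points. The same estimate applies to $\Ga(s+\de\pm i\la)$, and $Q$ is polynomially bounded on $\mathcal C$. So the integrand in \eqref{eq:MB} is $O(e^{-|s|-|x|-|\la|})$, and
\begin{equation} \label{eq:est}
|\phi_\la(x)|\,dm(x)\,d\tilde m(\la)\leq \mathrm{const}\cdot e^{-|x|-|\la|}\,d|\nu|(x)\,d|\tilde\nu|(\la).
\end{equation}
These bounds justify all changes in the order of integration in this section.

\begin{prop} \label{prop:tri}
$\mathcal F$ maps $x^{2n}$ to an even polynomial with leading term $(-1)^n\la^{2n}$.
\end{prop}
\begin{proof}
It suffices to prove this for the monic polynomials $f(x)=(a_3\pm ix)_n$ instead of $x^{2n}$. By \eqref{eq:dH}, for $s\in\mathcal C$,
\[
\int f(x)\Ga(s\pm ix)\,d\nu(x)=\Ga(a_3+a_4+n)\Ga(a_3+s)\Ga(a_4+s)\,(a_3+s)_n.
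\]
This cancels the denominator of $Q$, so \eqref{eq:MB} gives
\[
(\mathcal Ff)(\la)=\frac{\Ga(a_3+a_4+n)}{\Ga(\tilde a_1\pm i\la)\Ga(\tilde a_2\pm i\la)}\,\frac1{2\pi i}\int_{\mathcal C}(a_3+s)_n\Ga(a_1-s)\Ga(a_2-s)\Ga(s+\de\pm i\la)\,ds.
\]
Write $(a_3+s)_n=\sum_{k=0}^nc_k(a_1-s)_k$, where $c_n=(-1)^n$. From \eqref{eq:B1} and $a_1+a_2+2\de=a_3+a_4$ we find
\[
(\mathcal Ff)(\la)=\sum_{k=0}^nc_k\frac{\Ga(a_3+a_4+n)}{\Ga(a_3+a_4+k)}\,(\tilde a_1\pm i\la)_k. \qedhere
\]
\end{proof}

\subsection{Unitarity}
\begin{thm} \label{thm:I}
For all parameters in $V$, the transform $\mathcal F:\mathcal M\to\tilde{\mathcal M}$ is unitary, and $\mathcal F^{-1}=\tilde{\mathcal F}$.
\end{thm}
\begin{proof}
The kernel is real and self-dual, so by \eqref{eq:est}
\begin{equation} \label{eq:adj}
\int(\mathcal Ff)\,\bar g\,d\tilde m=\int f\,\overline{\tilde{\mathcal F}g}\,dm
\end{equation}
if $g$ is an even polynomial, and $f\in\mathcal M$ is an even polynomial or has bounded support. On the even polynomials of degree $\leq2n$, the operator $\tilde{\mathcal F}\mathcal F$ is therefore self-adjoint. By Proposition \ref{prop:tri} it is also triangular with diagonal entries $1$. So it is the identity, and by duality so is $\mathcal F\tilde{\mathcal F}$. Hence $\mathcal F$ extends from the polynomials to a unitary operator $U$, and $U^{-1}$ extends $\tilde{\mathcal F}$.

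Now let $f\in\mathcal M$ have bounded support. By \eqref{eq:adj} all even moments of $(\mathcal Ff-Uf)\,d\tilde m$ vanish. This measure satisfies the growth condition in Lemma \ref{lem:mom}, by \eqref{eq:est} and the Cauchy--Schwarz inequality. So $\mathcal Ff=Uf$. The same argument applies to $\tilde{\mathcal F}$.
\end{proof}

\section{The Wilson function transform: type II} \label{sec:II}
\subsection{The Hilbert space $\mathcal H$}
In this section there is a fifth parameter $t$, with dual $\tilde t=1-\si-t$. We assume
\begin{equation} \label{eq:V+}
a_4=\bar a_1,\qquad a_3=\bar a_2,\qquad \Re a_1,\Re a_2\geq0,\qquad t\in\R,
\end{equation}
and we assume that the normalizing constant
\[
C=|\sin\pi(t+a_1)\sin\pi(t+a_2)|
\]
is not zero, since otherwise the measure below is not defined. Now $\si\in\R$ and $\de\in i\R$. The dual parameters again satisfy \eqref{eq:V+}, and $\tilde C=C$.

Let $\rho$ be the positive measure
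\[
\int F\,d\rho=\frac1{2\pi}\int_0^\infty\frac{F(x)\,dx}{\sin\pi(t\pm ix)\Ga(\pm2ix)}+\frac2{\pi^2}\sum_{k\in\Z,\ k>t}(k-t)F\big(i(t-k)\big).
\]
Its density is $O(1+x)$. For $2t\notin\Z$ the masses equal $i$ times the residues of $1/\big(\sin\pi(t\pm ix)\Ga(\pm2ix)\big)$. The Hilbert space is $\mathcal H=L^2(h)$, and the transform of type II is $\mathcal G$, where
\[
dh(x)=C\prod_{j=1}^4\Ga(a_j\pm ix)\,d\rho(x),\qquad(\mathcal Gf)(\la)=\int f(x)\phi_\la(x)\,dh(x).
\]
This agrees with the definition by residues and continuity in \cite[\S5.1]{Gr1}. (The closed form for the residues printed there has $1/(2t^2)$ in place of the factor $2$.)

\subsection{A one-parameter transform}
Let $\mathcal L=L^2(i\R,|ds|/2\pi)$. The Hardy space $H^2\subset\mathcal L$ consists of the Laplace transforms of functions in $L^2(0,\infty)$. Each $u\in H^2$ is analytic for $\Re s>0$, and $u(\cdot+\eps)\to u$ in $\mathcal L$ for $\eps\downarrow0$. The functions $k_p(s)=1/(s+p)$, $\Re p>0$, satisfy $\inprod{u}{k_p}=u(\bar p)$, so they span a dense subspace of $H^2$.

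For $F\in L^2(\rho)$ of bounded support we define
\[
(TF)(s)=\int F(x)\sin\pi(t+s)\Ga(s\pm ix)\,d\rho(x),\qquad\Re s>0.
\]
The kernel is analytic for $\Re s>0$, since the sine cancels the poles that occur when $x$ is a mass point. For $N>0$ with $N+t\in\Z$, let $\rho_N$ be the measure $\rho$ without the masses at $|x|>N$, and let
\[
\theta_N(s)=(-1)^{N+t}\,\frac{\Ga(1+N+s)}{\Ga(1+N-s)}.
\]
Note that $|\theta_N|=1$ on $i\R$.

\begin{prop} \label{prop:T}
If $F\in L^2(\rho_N)$ has bounded support, then $TF\in\theta_NH^2$. Taking boundary values on $i\R$, $T$ extends to a unitary operator $L^2(\rho)\to\mathcal L$.
\end{prop}
\begin{proof}
For $\Re p>0$ and $x\in\operatorname{supp}\rho_N$ put
\[
e_p(x)=\frac{\pi\,\Ga(p\pm ix)}{\Ga(p-N)\Ga(p+1+N)}.
\]
This is analytic in $p$, and $\overline{e_p}=e_{\bar p}$. From Euler's reflection formula and \eqref{eq:mu} we have
\[
\sin\pi(t+s)\Ga(s\pm ix)=\theta_N(s)e_s(x),\qquad\pi^2\,d\rho_N(x)=\Ga(1+N\pm ix)\,d\mu_{-N}(x).
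\]
So \eqref{eq:dBW} with $e=-N$ and $r=1+N$ becomes
\[
\int e_pe_q\,d\rho_N=\frac{\Ga(p+q)}{\Ga(p+q+1)}=\frac1{p+q},
\]
first for generic $p,q$ and then for all $p,q$ by continuity. That is, $\inprod{e_p}{e_q}=\inprod{k_p}{k_q}$.

For fixed $p>N$ the functions $e_{p+n}$, $n\in\Z_{\geq0}$, span the even polynomials times $\Ga(p\pm ix)$, and this space is dense in $L^2(\rho_N)$ by Lemma \ref{lem:mom}. Hence $e_p\mapsto k_p$ extends to a unitary operator $J:L^2(\rho_N)\to H^2$, and
\[
(JF)(s)=\inprod{JF}{k_{\bar s}}=\inprod{F}{e_{\bar s}}=\int Fe_s\,d\rho_N.
\]
Thus $TF=\theta_NJF$. Since $N$ is arbitrary, $T$ extends to an isometry on $L^2(\rho)$ whose range contains all the spaces $\theta_NH^2$.

It remains to show that the union of these spaces is dense. Let $u\in\mathcal L$ be the two-sided Laplace transform of a function in $L^2(\R)$ of compact support; such $u$ are dense in $\mathcal L$. Multiplication by $N^{-2s}$ moves the support to the right by $2\log N$, so $N^{-2s}u\in H^2$ for large $N$. By Stirling's formula $(-1)^{N+t}\theta_N(s)N^{-2s}\to1$ pointwise on $i\R$ for $N\to\infty$. By dominated convergence, $u$ is the limit of the functions $(-1)^{N+t}\theta_NN^{-2s}u\in\theta_NH^2$.
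\end{proof}

\begin{rem} \label{rem:Bessel}
At $x=i(t-k)$ the kernel of $T$ is $(-1)^k\pi\,\Ga(k-t+s)/\Ga(k-t+1-s)$, a multiple of the Mellin transform of the Bessel function $J_{2(k-t)}(2\sqrt y)$. Proposition \ref{prop:T} is a form of the eigenfunction expansion for the Schr\"odinger operator with a negative exponential potential, see \cite[Ch.~IV]{Ti}, \cite{KT}.
\end{rem}

\subsection{Factorization of the kernel}
By \eqref{eq:V+} we have $|Q|=1$ on $i\R$. Moreover, there is an $\eps_0>0$ such that $Q$ has no poles for $\Re s\leq\eps_0$. (If $\Re a_j=0$, the pole at $s=a_j$ is cancelled by $1/\Ga(\bar a_j+s)$.) To recognize the kernels of $T$ and $\tilde T$ in \eqref{eq:MB}, we need the extra factor
\[
P(s)=\sin\pi(t+s)\sin\pi(\tilde t+s+\de)=\sin\pi(t+s)\sin\pi(t+a_1+a_2-s).
\]
Observe that $|P(a_1)|=C$.

\begin{prop} \label{prop:P}
For $0<\eps\leq\eps_0$, $\rho$-almost all $x$ and $\tilde\rho$-almost all $\la$,
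\begin{equation} \label{eq:P}
P(a_1)K(x,\la)=\frac1{2\pi i}\int_{\Re s=\eps}P(s)Q(s)\,\Ga(s\pm ix)\,\Ga(s+\de\pm i\la)\,ds.
\end{equation}
\end{prop}
\begin{proof}
Since $C\neq0$, the gamma factors in $K$ are finite at all mass points, so \eqref{eq:MB} holds almost everywhere. We have $P(a_1)-P(s)=\sin\pi(a_1-s)\sin\pi(a_2-s)$. By the reflection formula, the integrand of \eqref{eq:MB} multiplied by this function is
\[
\frac{\pi^2\,\Ga(s\pm ix)\Ga(s+\de\pm i\la)}{\Ga(1-a_1+s)\Ga(1-a_2+s)\Ga(a_3+s)\Ga(a_4+s)}.
\]
This has no poles to the right of the Barnes contour. It is $O(|s|^{-2})$ there, because $2\de=a_3+a_4-a_1-a_2$. So its integral is zero, and \eqref{eq:P} holds with the Barnes contour in place of the line.

The factor $P$ cancels all poles of $\Ga(s\pm ix)\Ga(s+\de\pm i\la)$ with $\Re s>0$, and the poles of $Q$ lie in $\Re s>\eps$. The integrand of \eqref{eq:P} is $O(|s|^{-2})$ at infinity in vertical strips. So the contour can be moved to the line $\Re s=\eps$.
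\end{proof}

\subsection{Unitarity}
\begin{thm} \label{thm:II}
For all parameters satisfying \eqref{eq:V+} and $C\neq0$, the transform $\mathcal G:\mathcal H\to\tilde{\mathcal H}$ is unitary, and $\mathcal G^{-1}=\tilde{\mathcal G}$.
\end{thm}
\begin{proof}
Let $f\in\mathcal H$ and $g\in\tilde{\mathcal H}$ have bounded support, and put
\[
F=\sqrt C\,\Ga(a_3\pm ix)\Ga(a_4\pm ix)\,f,\qquad G=\sqrt C\,\Ga(\tilde a_3\pm i\la)\Ga(\tilde a_4\pm i\la)\,\bar g.
\]
By \eqref{eq:V+} the maps $f\mapsto F$ and $\bar g\mapsto G$ are unitary onto $L^2(\rho)$ and $L^2(\tilde\rho)$. The integrand of \eqref{eq:P} is $O((1+|s|)^{-2})$, uniformly for $x$ and $\la$ in the supports of $F$ and $G$. So Fubini's theorem gives
\begin{equation} \label{eq:form}
\begin{split}
\int(\mathcal Gf)\,\bar g\,d\tilde h&=C\iint F(x)G(\la)K(x,\la)\,d\rho(x)\,d\tilde\rho(\la)\\
&=\frac C{P(a_1)}\,\frac1{2\pi i}\int_{\Re s=\eps}Q(s)\,(TF)(s)\,(\tilde TG)(s+\de)\,ds.
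\end{split}
\end{equation}
By Proposition \ref{prop:T} we have $TF\in\theta_NH^2$ and $\tilde TG\in\tilde\theta_{N'}H^2$ for large $N,N'$. The function $Q(s)\theta_N(s)\tilde\theta_{N'}(s+\de)$ is continuous on $0\leq\Re s\leq\eps_0$, and it is bounded there by Stirling's formula. So we may let $\eps\downarrow0$, and we obtain
\[
\int(\mathcal Gf)\,\bar g\,d\tilde h=\inprod{U_1f}{U_2g}_{\mathcal L},\qquad
U_1f=\frac C{P(a_1)}\,Q\cdot TF,\quad U_2g=\overline{(\tilde TG)(\cdot+\de)}.
\]
Since $|P(a_1)|=C$, $|Q|=1$ on $i\R$ and $\de\in i\R$, Proposition \ref{prop:T} shows that $U_1$ and $U_2$ extend to unitary operators onto $\mathcal L$. Hence $\mathcal Gf=U_2^{-1}U_1f$, and $\mathcal G$ is unitary. The same holds for $\tilde{\mathcal G}$. The kernel is real and self-dual, so $\tilde{\mathcal G}=\mathcal G^*=\mathcal G^{-1}$.
\end{proof}

\begin{rem} \label{rem:neg}
The condition on the real parts in \eqref{eq:V+} cannot be dropped. Fix $t\in\R$ and non-real $a_1,b_0$ with $-\frac12<\Re a_1<0<\Re b_0$. Let $a_2=b_0+n$, $n\in\Z_{\geq0}$, and $a_3=\bar a_2$, $a_4=\bar a_1$. Then $\de$, $C$, $\rho$ and $\tilde\rho$ do not depend on $n$, and $C\neq0$. In the proof of Proposition \ref{prop:P} the contour now crosses the pole $s=a_1$, which adds the term
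\[
P(a_1)\,\frac{\Ga(a_2-a_1)}{\Ga(a_1+\bar a_2)\Ga(2\Re a_1)}\,\Ga(a_1\pm ix)\Ga(a_1+\de\pm i\la)
\]
to the right hand side of \eqref{eq:P}. Fix unit vectors $F\in L^2(\rho)$ and $G\in L^2(\tilde\rho)$ of bounded support, with
\[
\int F(x)\Ga(a_1\pm ix)\,d\rho(x)\neq0,\qquad\int G(\la)\Ga(a_1+\de\pm i\la)\,d\tilde\rho(\la)\neq0.
\]
As in the proof above, the line integral in \eqref{eq:form} contributes at most $1$ in modulus to $\int(\mathcal Gf)\,\bar g\,d\tilde h$. The contribution of the new term grows like $n^{-2\Re a_1}$. So for large $n$ the transform $\mathcal G$ is not even a contraction.
\end{rem}

\end{document}
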